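\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}^{\mathsf T}}

\title{On deciding abelian periodicity of purely morphic and morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite word is \emph{abelian periodic} if, after a finite prefix, it can be cut into blocks that are permutations of one another. Filimonova and Puzynina characterized the binary morphisms generating such words. They asked whether their criterion can be made algorithmic, and what happens on larger alphabets. We answer both questions: we give an effective criterion for purely morphic words over any finite alphabet, with or without a preperiod. For binary morphisms we bound the exponent in their criterion by a quadratic function, and by a sharp linear function when there is no preperiod. We then show that decidability does not extend to morphic words. In contrast with ordinary periodicity, abelian periodicity is undecidable already for uniformly recurrent binary morphic words.
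\end{abstract}

\section*{Introduction}

Two finite words $u$ and $v$ are \emph{abelian equivalent}, written $u\sim_{ab}v$, if one is a rearrangement of the other. An infinite word is \emph{abelian periodic} if it has the form $w_0w_1w_2\cdots$, where $w_1,w_2,\dots$ are nonempty and abelian equivalent. It is \emph{purely abelian periodic} if $w_0$ can be taken empty. See \cite{Survey} for background on abelian properties of words.

We study these properties for \emph{purely morphic} words, that is, fixed points $f^\omega(a)$ of morphisms, and for \emph{morphic} words, that is, images $\tau(f^\omega(a))$ of such fixed points under a second morphism. Ordinary ultimate periodicity is decidable in both classes. This is due to Harju and Linna \cite{HL} and Pansiot \cite{Pan} for the first class, and to Durand \cite{Dur} and Mitrofanov \cite{Mit} for the second.

The abelian question was raised by Filimonova and Puzynina \cite{FP}, who treated purely morphic words on two letters. They showed that such a word can be abelian periodic without being ultimately periodic only if $f$ is primitive and its matrix has second eigenvalue $\theta_2=0$, so that
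\begin{equation}\label{eq:rank1}
M_f=\begin{pmatrix} nA& mA\\ nB& mB\end{pmatrix},\qquad A,B,m,n\ge1,\quad \gcd(m,n)=1 .
\end{equation}
In this case their criterion is that the following condition holds for some $K$.

\medskip
\noindent\textbf{Condition $C(K)$}: There are factorizations $f^K(a)=uv$ and $f^K(b)=u'v'$ with $u\sim_{ab}u'$ such that $vu$ and $v'u'$ can be cut into blocks that all lie in one abelian class.
\medskip

For pure abelian periodicity they proved the bound $K\le(|f(a)|+|f(b)|)^{m+n-2}$. They left two problems open: to bound $K$ when a preperiod is allowed, and to treat alphabets with more than two letters.

To state our criterion, let $\Psi(w)$ be the vector counting the letters of $w$. We say that an infinite word $x$ has \emph{bounded discrepancy} if, for some rational vector $\rho$, the sequence
\[
D_x(t)=\Psi(x_0\cdots x_{t-1})-t\rho
\]
is bounded. Then $\rho$ is the vector of letter frequencies, and $D_x$ takes finitely many values.

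\begin{theorem}\label{th:main}
Let $f$ be a morphism on an arbitrary finite alphabet, prolongable on $a$, such that every letter occurs in $x=f^\omega(a)$.
\begin{itemize}
\item If $x$ does not have bounded discrepancy, then $x$ is not abelian periodic.
\item If $x$ has bounded discrepancy, then $M_f\rho=\lambda\rho$ for an integer $\lambda\ge1$, and each remaining eigenvalue of $M_f$ is zero or a root of unity. If $\lambda=1$, then $x$ is ultimately periodic.
\item If $x$ has bounded discrepancy and $\lambda\ge2$, then $D_x$ is $\lambda$-automatic. Let $N$ be the size of its $\lambda$-kernel. Then $x$ is abelian periodic if and only if $D_x$ is constant on a residue class modulo $h\lambda^K$ for some $1\le h\le N$ and $0\le K<N$.
\end{itemize}
All these conditions can be checked algorithmically. Both abelian periodicity and pure abelian periodicity are decidable for purely morphic words.
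\end{theorem}

The morphism may be non-primitive or erasing, and the assumption on the letters is met by restricting the alphabet. Both properties are also decidable for automatic words (Corollary~\ref{cor:auto}). On two letters we obtain explicit bounds.

\begin{theorem}\label{th:bound}
Let $f$ be a binary morphism prolongable on $a$ with matrix \eqref{eq:rank1}, and let $x=f^\omega(a)$.
\begin{itemize}
\item If $x$ is abelian periodic, then $C(K)$ holds for some $K\le2(m+n)^2$. Whether $x$ is abelian periodic can be decided in time polynomial in $|f(a)|+|f(b)|$.
\item If $x$ is purely abelian periodic, then $C(K)$ holds with empty $u$ and $u'$ for some $K\le m+n-1$. This bound is attained for every value of $m+n\ge3$.
\end{itemize}
\end{theorem}

In view of \cite{Dur,Mit}, one would expect decidability to extend to all morphic words. This is false.

\begin{theorem}\label{th:undec}
There is no algorithm which, given a primitive uniform morphism $\sigma$ prolongable on a letter $z$ and a nonerasing morphism $\tau$ into $\{a,b\}^*$, decides whether the word $\tau(\sigma^\omega(z))$ is abelian periodic. The same holds for pure abelian periodicity.
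\end{theorem}

These results are tied to a question of Durand and Goyheneche \cite[Question~2]{DG}: can one decide whether a morphic sequence is constant along some infinite arithmetic progression? They gave an algorithm for uniformly recurrent automatic sequences, and an algorithm for uniformly recurrent morphic sequences when the difference of the progression is given. We show that the answer is positive for all one-sided automatic sequences (Proposition~\ref{pr:ap}) and negative for uniformly recurrent morphic sequences (Corollary~\ref{cor:DG}).

Several of our tools have earlier sources. Proposition~\ref{pr:ap} extends the idea behind Dekking's height of a substitution \cite{Dek}. The passage from a non-uniform morphism to an automatic sequence also goes back to \cite{Dek}; see \cite{ADQ,KM}, and \cite{RSW} for matrices of rank one. For primitive morphisms, bounded discrepancy is governed by Adamczewski's results on balance \cite{Adam}. The proof of Theorem~\ref{th:bound} combines the merging of pairs of states, familiar from synchronizing automata \cite{Cer}, with overlaps as used for tilings \cite{Sol}. Computations were encoded in self-reading words, in a different setting, by Endrullis and Hendriks \cite{EH}.

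In Section~\ref{sec:ap} we study arithmetic progressions in automatic sequences. Section~\ref{sec:pure} contains the proof of Theorem~\ref{th:main}. Theorems~\ref{th:bound} and~\ref{th:undec} are proved in Sections~\ref{sec:binary} and~\ref{sec:undec}, which can be read independently of each other and of Sections~\ref{sec:ap} and~\ref{sec:pure}.

\section{Preliminaries and Notation}

We write $\N=\{0,1,2,\dots\}$, number the positions in words from $0$, and put $x[i,j)=x_i\cdots x_{j-1}$. The empty word is $\varepsilon$. In a factorization $x=w_0w_1w_2\cdots$ witnessing abelian periodicity, $|w_1|$ is the \emph{abelian period} and $|w_0|$ is the \emph{preperiod}.

The \emph{matrix} $M_f$ of a morphism $f$ is defined by $\Psi(f(w))=M_f\Psi(w)$. The morphism is \emph{primitive} if some power of $M_f$ is positive, \emph{$k$-uniform} if all images of letters have length $k$, and a \emph{coding} if it is $1$-uniform. It is \emph{prolongable on $a$} if $f(a)=au$ and $f^j(u)\ne\varepsilon$ for all $j$. In that case $f^\omega(a)=a\,u\,f(u)f^2(u)\cdots$. Fixed points of primitive morphisms, and their images under nonerasing morphisms, are \emph{uniformly recurrent}: each factor occurs with bounded gaps.

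Let $k\ge2$. A sequence $u$ is \emph{$k$-automatic} if a finite automaton computes $u(t)$ from the base-$k$ digits of $t$. Equivalently, $u$ is a coding of a fixed point of a $k$-uniform morphism. Equivalently, its \emph{$k$-kernel}
\[
\{\,t\mapsto u(k^jt+r)\ :\ j\ge0,\ 0\le r<k^j\,\}
\]
is finite. These descriptions can be computed from one another, for either order of reading the digits \cite[Chapters 5 and 6]{AS}. A set is $k$-automatic if its characteristic sequence is. Residue classes are $k$-automatic, so one can decide whether a given automatic set meets a given residue class.

A \emph{progression} is a set $r+p\N$ with $r\ge0$ and $p\ge1$. If $q>r$ is a multiple of $p$, then this progression contains all $t\in\N$ with $t\equiv r\pmod q$. Hence a set meets every progression as soon as it meets every residue class.

\begin{lemma}\label{lem:basic}
A word $x$ has abelian period $p$ with preperiod $r$ if and only if it has bounded discrepancy and $D_x$ is constant on $r+p\N$.
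\end{lemma}

\begin{proof}
If all blocks $x[r+ip,r+(i+1)p)$ have the same vector $v$, take $\rho=v/p$. Then $D_x$ is constant on $r+p\N$, and hence bounded. Conversely, if $D_x$ is constant on $r+p\N$, then each of these blocks has vector $p\rho$.
\end{proof}

\section{Automatic Sequences: Arithmetic Progressions}\label{sec:ap}

In this section $u$ is a $k$-automatic sequence whose kernel has $N$ elements. No recurrence is assumed.

\subsection{Progressions with an arbitrary first term}

\begin{proposition}\label{pr:ap}
If $u$ is constant on a progression, then it is constant on a residue class modulo $hk^K$ for some $1\le h\le N$ and $0\le K<N$. In particular, it is decidable whether $u$ is constant on some progression.
\end{proposition}

\begin{proof}
Let $u$ take the value $c$ on $r+p\N$. Replacing $p$ by a multiple, we may assume that $p=k^jd$, where $k^j>r$ and $\gcd(d,k)=1$. For each $v$ in the kernel put
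\[
R(v)=\{t\bmod d\ :\ v(t)\ne c\}\subseteq\Z/d\Z .
\]
For the kernel element $t\mapsto u(k^jt+r)$, this set does not contain $0$. So if we fix $v$ in the kernel with $|R(v)|$ minimal, then $R(v)\ne\Z/d\Z$.

Choose $s$ with $k^s>N$, and consider the kernel elements $v_i(t)=v(k^st+i)$ for $0\le i\le N$. We have $R(v)\supseteq k^sR(v_i)+i$. Since $k$ is invertible modulo $d$, the minimality of $|R(v)|$ forces equality. Two of the $v_i$ coincide, say $v_i=v_{i+h}$ with $1\le h\le N$. Then $R(v)=R(v)+h$. The complement of $R(v)$ is therefore nonempty and invariant under adding $h$, so $v$ equals $c$ on a residue class modulo $h$.

Finally, $v$ is obtained from $u$ by a sequence of the maps $w\mapsto(t\mapsto w(kt+i))$, $0\le i<k$. A shortest such sequence has length $K<N$. Thus $v(t)=u(k^Kt+r')$ with $0\le r'<k^K$, and $u$ equals $c$ on a residue class modulo $hk^K$. Only finitely many classes remain to be tested.
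\end{proof}

\subsection{Progressions starting at zero}

The preceding proof moves the first term of the progression, so pure abelian periodicity needs a separate argument.

\begin{definition}
A set $T\subseteq\N$ is \emph{divisible} if it contains a multiple of every positive integer coprime to $k$. A \emph{test modulus} for $T$ is a positive integer $d_0$ coprime to $k$ such that $T$ is divisible whenever it contains a multiple of $d_0$.
\end{definition}

\begin{lemma}\label{lem:test}
For every $k$-automatic set $T$ one can compute a test modulus.
\end{lemma}

\begin{proof}
A product of test moduli of finitely many sets is a test modulus of their union. It is therefore enough to split $T$ into finitely many pieces and to treat each piece.

Write $[w]=\sum_i w_ik^i$, and take a deterministic automaton accepting $\{w:[w]\in T\}$. Call a state \emph{branching} if it has two loops with distinct labels of equal length. A state is non-branching exactly when its strongly connected component is a simple cycle or has no edges.

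\emph{Words passing through a branching state.} Let $q$ be a state with loops $\alpha\neq\beta$ of equal length. Consider the values of the accepted words whose run visits $q$. Let $d_0$ be the largest divisor of $[\beta]-[\alpha]\neq0$ that is coprime to $k$. Suppose that $w_1w_2$ is accepted, that $w_1$ leads to $q$, and that $d_0$ divides $[w_1w_2]$.

Let $d$ be coprime to $k$. Prepending $\alpha$ to a word acts on its value modulo $d$ by the permutation $t\mapsto[\alpha]+k^{|\alpha|}t$. Let $e$ be the order of this permutation. Then prepending $\beta\alpha^{e-1}$ adds $[\beta]-[\alpha]$, and so
\[
[w_1(\beta\alpha^{e-1})^jw_2]\equiv[w_1w_2]+jk^{|w_1|}([\beta]-[\alpha])\pmod d .
\]
The greatest common divisor of $d$ and $k^{|w_1|}([\beta]-[\alpha])$ divides $d_0$, and hence divides $[w_1w_2]$. So the right-hand side vanishes modulo $d$ for some $j\ge0$. Thus $d_0$ is a test modulus for this piece.

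\emph{The remaining words.} They form a computable finite union of languages $u_0v_1^*u_1\cdots v_s^*u_s$ with nonempty $v_i$. After splitting the exponents into residue classes, we may assume that all $v_i$ have the same length $l\ge1$. Put $\kappa=k^l$. Summing geometric series, we obtain integers $C_0,\dots,C_s$ such that
\begin{equation}\label{eq:sparse}
(\kappa-1)\,[u_0v_1^{n_1}u_1\cdots v_s^{n_s}u_s]=\sum_{i=0}^sC_i\kappa^{m_i},\qquad m_0=0,\quad m_i=n_1+\dots+n_i .
\end{equation}
Choose $g$ with $\kappa^g>1+\sum|C_i|$, and put $L=(s+1)g$. We claim that $\kappa^L-1$ is a test modulus for the set of these values.

Suppose that it divides one of them. The $s+1$ exponents $m_i$, reduced modulo $L$, leave a cyclic gap of length at least $g$. After a common shift modulo $L$ they become integers $m_i'\in[0,L-g]$. The sum $\sum C_i\kappa^{m_i'}$ is still divisible by $\kappa^L-1$, and its absolute value is less than $\kappa^L-1$. Hence it is zero. Now let $d$ be coprime to $k$. Choose $0=m_0''\le m_1''\le\dots\le m_s''$ with $m_i''\equiv m_i'-m_0'$ modulo the multiplicative order of $\kappa$ modulo $d(\kappa-1)$. Then $d(\kappa-1)$ divides $\sum C_i\kappa^{m_i''}$. By \eqref{eq:sparse}, the piece contains a multiple of $d$.
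\end{proof}

\begin{proposition}\label{pr:zero}
It is decidable whether $u$ is constant on $p\N$ for some $p\ge1$.
\end{proposition}

\begin{proof}
As before, we may look for $p$ of the form $k^jd$ with $\gcd(d,k)=1$. Such a $p$ exists if and only if one of the sets $T_j=\{t:u(k^jt)\ne u(0)\}$ is not divisible. Each $T_j$ coincides with one of $T_0,\dots,T_{N-1}$. By Lemma~\ref{lem:test}, we can decide whether these sets are divisible.
\end{proof}

\section{Purely Morphic Words: Arbitrary Alphabets}\label{sec:pure}

\subsection{Deciding bounded discrepancy}

Let $y=f^\omega(a)$ be a word on $d$ letters, all of which occur in it. Let $\tau$ be a coding, and put $x=\tau(y)$ and $M=M_f$. Theorem~\ref{th:main} needs only $\tau=\mathrm{id}$; the coding is used in Corollary~\ref{cor:auto}. Given a rational vector $\rho$, define a linear map $\Omega$ by
\[
\Omega\Psi(w)=\Psi(\tau(w))-|w|\rho,\qquad\text{so that}\qquad D_x(t)=\Omega\Psi(y[0,t)).
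\]
Let $P$ be the least common multiple of all integers $i\ge1$ with $\varphi(i)\le d$, where $\varphi$ is Euler's function.

\begin{lemma}\label{lem:disc}
It is decidable whether $x$ has bounded discrepancy. If it does, then $\rho$ and the set of values of $D_x$ are computable, and
\begin{equation}\label{eq:per}
\Omega M^{d+P}=\Omega M^d .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $D_x$ is bounded. For each letter $c$, the word $f^j(c)$ is a factor of $y$, so $\Omega M^j\Psi(c)$ is a difference of two values of $D_x$. Hence the sequence $(\Omega M^j)_{j\ge0}$ takes finitely many values. It satisfies the linear recurrence given by the characteristic polynomial $\chi$ of $M$, so it is ultimately periodic. Its minimal polynomial thus divides both $\chi$ and some $X^s(X^l-1)$. It therefore divides $X^d(X^P-1)$, which proves \eqref{eq:per}.

Applying \eqref{eq:per} to $\Psi(a)$, we see that $\rho$ must be the frequency vector of the nonempty word $x[\,|f^d(a)|,|f^{d+P}(a)|\,)$. So there is only one candidate for $\rho$. We compute it and test \eqref{eq:per}. Assume that the test succeeds.

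We use the decomposition of prefixes due to Dumont and Thomas \cite{DT}. Draw an edge $c\to c'$ with label $p$ whenever $pc'$ is a prefix of $f(c)$. The positions in $f^s(a)$ correspond to the paths $a=c_s\to c_{s-1}\to\dots\to c_0$. If the labels are $p_{s-1},\dots,p_0$, then the prefix before the position is $f^{s-1}(p_{s-1})\cdots f(p_1)p_0$, and the value of $D_x$ there is
\begin{equation}\label{eq:DT}
\sum_{j<s}\Omega M^j\Psi(p_j).
\end{equation}
Consider a closed path of length $iP$, where $1\le i\le d$, with labels $q_{iP-1},\dots,q_0$. Define its \emph{weight} as $\sum_j\Omega M^{d+j}\Psi(q_j)$. By \eqref{eq:per}, inserting this closed path at one of the vertices $c_d,c_{d+P},c_{d+2P},\dots$ of a path changes \eqref{eq:DT} by exactly its weight.

Suppose that some weight is nonzero. Go from $a$ to the closed path, traverse it any number of times, and then follow it for $d$ more edges. The resulting values of $D_x$ are unbounded.

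Suppose that all weights are zero. In a path of length $s\ge d+dP$, two of the vertices $c_d,c_{d+P},\dots,c_{d+dP}$ coincide. Deleting the part between them does not change \eqref{eq:DT}. Hence $D_x$ takes all its values at positions of $f^{d+dP}(a)$. There are finitely many weights, so we can decide which case occurs.
\end{proof}

\subsection{The discrepancy is automatic}

Now let $x=f^\omega(a)$ have bounded discrepancy. Write $D=D_x$ and $\ell(t)=|f(x[0,t))|$. Here $\Omega=I-\rho\one$, where $\one$ denotes the sum of coordinates. The kernel of $\Omega$ is $\Q\rho$.

\begin{lemma}\label{lem:eigen}
We have $M\rho=\lambda\rho$ for an integer $\lambda\ge1$, and the remaining eigenvalues of $M$ are zero or roots of unity. Moreover, for all $t$,
\begin{equation}\label{eq:ell}
\ell(t)=\lambda t+\one MD(t),\qquad D(\ell(t))=\Omega MD(t).
\end{equation}
If $\lambda=1$, then one can compute words $w,w'$ with $x=ww'w'w'\cdots$.
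\end{lemma}

\begin{proof}
Put $\lambda=\one M\rho$. Since $f(x)=x$, we have $\Psi(x[0,\ell(t)))=tM\rho+MD(t)$. Summing the coordinates gives the first identity in \eqref{eq:ell}. Subtracting $\ell(t)\rho$ gives
\[
D(\ell(t))=t(M\rho-\lambda\rho)+\Omega MD(t).
\]
As $D$ is bounded, $M\rho=\lambda\rho$, and the second identity follows. Being a rational eigenvalue of an integer matrix, $\lambda$ is an integer. We have $\ell(t)>t$ for all $t=|f^j(a)|$, so $\lambda\ge1$. By \eqref{eq:per}, the map induced by $M$ on $\Q^d/\Q\rho$ satisfies $M^{d+P}=M^d$. This gives the claim about the other eigenvalues.

Let $\lambda=1$ and $f(a)=au$. For $t=|f^j(a)|$, the length $|f^j(u)|=\ell(t)-t$ is bounded. So we eventually find $i<j$ with $f^i(u)=f^j(u)$, and we take $w=f^i(a)$ and $w'=f^i(u)\cdots f^{j-1}(u)$.
\end{proof}

\begin{lemma}\label{lem:auto}
If $\lambda\ge2$, then $D$ is $\lambda$-automatic, and an automaton for it can be computed.
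\end{lemma}

\begin{proof}
By Lemma~\ref{lem:disc} and \eqref{eq:ell}, we can compute an integer $C$ with $|\ell(t)-\lambda t|\le C$ for all $t$. Put $R=C+1$ and
\[
W(t)=(D(t-R),\dots,D(t+R)),
\]
with a padding symbol at negative arguments. There are finitely many such windows. We show that $W(\lambda t+i)$ can be computed from $W(t)$ and $i$, for $0\le i<\lambda$. Exploring from $W(0)$ then produces the automaton.

Let $t_-=\max(0,t-R)$ and $t_+=t+R$. The window gives $t_--t$. Since $D(j+1)-D(j)=\Psi(x_j)-\rho$, it also gives $x[t_-,t_+)$, and hence the image $x[\ell(t_-),\ell(t_+))$ of this word under $f$. By \eqref{eq:ell}, it gives $\ell(t_-)-\lambda t$ and $D(\ell(t_-))$ as well. Therefore it gives $D(\lambda t+j)$ for every $j$ with $\ell(t_-)\le\lambda t+j\le\ell(t_+)$.

This range is large enough. On the right,
\[
\ell(t_+)\ge\lambda t+\lambda R-C\ge\lambda t+(\lambda-1)+R .
\]
On the left, if $t\ge R$, then $\ell(t_-)\le\lambda t-\lambda R+C\le\lambda t-R$. If $t<R$, then $\ell(t_-)=0$, and the padding tells us the value of $t$.
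\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first item follows from Lemma~\ref{lem:basic}, and the second is Lemma~\ref{lem:eigen}. The third follows from Lemma~\ref{lem:auto}, Lemma~\ref{lem:basic} and Proposition~\ref{pr:ap}.

The algorithm first tests bounded discrepancy using Lemma~\ref{lem:disc}. If the test succeeds, it computes an automaton for $D_x$. For $\lambda\ge2$ this is Lemma~\ref{lem:auto}. For $\lambda=1$, the sequence $D_x$ is ultimately periodic with known period and preperiod, and hence $2$-automatic. By Lemma~\ref{lem:basic}, Proposition~\ref{pr:ap} now decides abelian periodicity, and Proposition~\ref{pr:zero} decides pure abelian periodicity.
\end{proof}

\begin{corollary}\label{cor:auto}
Abelian periodicity and pure abelian periodicity are decidable for automatic words.
\end{corollary}

\begin{proof}
Let $x=\tau(y)$, where $\tau$ is a coding and $y$ is a fixed point of a $k$-uniform morphism $f$ on $d$ letters. By Lemma~\ref{lem:disc}, we may assume that $D=D_x$ is bounded. For $0\le i<k$ we have
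\[
D(k^j(kt+i))=D(k^{j+1}t)+\Omega M^j\Psi(f(y_t)[0,i)).
\]
Also $D(k^jt)=\Omega M^j\Psi(y[0,t))$. So, by the Cayley--Hamilton theorem, $D(k^dt)$ is a fixed linear combination of $D(t),\dots,D(k^{d-1}t)$. Hence the tuple $(y_t,D(t),\dots,D(k^{d-1}t))$ and the digit $i$ determine the corresponding tuple for $kt+i$. This gives an automaton for $D$, and we conclude as above.
\end{proof}

\section{Binary Morphisms: The Case $\theta_2=0$}\label{sec:binary}

Throughout this section $f$ has matrix \eqref{eq:rank1} and $x=f^\omega(a)$. We put $N=m+n$ and $\lambda=nA+mB$, so $\lambda\ge N$.

\subsection{Columns}

We use the construction from \cite{Dek}. Let $Q=\{a_0,\dots,a_{n-1},b_0,\dots,b_{m-1}\}$ and $E=\{a_0,b_0\}$, and put $\iota(a)=a_0\cdots a_{n-1}$ and $\iota(b)=b_0\cdots b_{m-1}$. For every word $w$,
\begin{equation}\label{eq:iota}
\Psi(f(w))=|\iota(w)|\,(A,B)^{\mathsf T},\qquad |\iota(f(w))|=\lambda|\iota(w)| .
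\end{equation}
Cutting $\iota(f(a))$ and $\iota(f(b))$ into pieces of length $\lambda$ defines a $\lambda$-uniform morphism $g$ on $Q$ with $g\iota=\iota f$. The word $y=\iota(x)$ is a fixed point of $g$. It is uniformly recurrent and contains all letters of $Q$, so $g$ is primitive.

\begin{definition}
For $0\le r<\lambda^j$, the \emph{column} $(j,r)$ is the map $Q\to Q$ sending $s$ to the letter at position $r$ of $g^j(s)$. Its \emph{depth} is $j$. A column is \emph{good} if its image is contained in $E$.
\end{definition}

A composition of columns is a column, and the depths add up. Every column of depth $j$ is a composition of $j$ columns of depth $1$.

\begin{lemma}\label{lem:good}
The word $x$ is abelian periodic if and only if some column is good. It is purely abelian periodic if and only if some column $(j,0)$ is good. If the column $(j,r)$ is good, then $C(j+1)$ holds, with $u=u'=\varepsilon$ when $r=0$.
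\end{lemma}

\begin{proof}
Let $(j,r)$ be good. Then $y$ has letters of $E$ at all positions of $r+\lambda^j\N$. Hence $x=w_0w_1w_2\cdots$ with $|\iota(w_0)|=r$ and $|\iota(w_i)|=\lambda^j$ for $i\ge1$. By \eqref{eq:iota}, the factorization $x=f(w_0)f(w_1)\cdots$ shows that $x$ is abelian periodic, and purely so if $r=0$.

In the same way $f^j(a)=w_0\cdots w_n$, where the images of the factors under $\iota$ have lengths $r,\lambda^j,\dots,\lambda^j,\lambda^j-r$. Put $u=f(w_0)$ and $v=f(w_1\cdots w_n)$. Then $vu=f(w_1)\cdots f(w_{n-1})f(w_nw_0)$. Treat $f^j(b)$ likewise. Now \eqref{eq:iota} gives $C(j+1)$.

Conversely, let $x=w_0w_1w_2\cdots$ with $w_1\sim_{ab}w_2\sim_{ab}\cdots$. Then $y$ has letters of $E$ on the progression $r+p\N$, where $r=|\iota(w_0)|$ and $p=|\iota(w_1)|$. Replace $p$ by a multiple $\lambda^jd$ with $\lambda^j>r$ and $\gcd(d,\lambda)=1$. The column $(j,r)$ then sends every letter $y_{dt}$ into $E$. It remains to show that each letter of $Q$ occurs in $y$ in every residue class modulo $d$.

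Let $R_s\subseteq\Z/d\Z$ be the set of residues of the positions of $s$ in $y$. If the column $(i,t)$ sends $s$ to $s'$, then $R_{s'}\supseteq\lambda^iR_s+t$. By primitivity all the sets $R_s$ have the same size, so these inclusions are equalities. Taking $s=a_0$ and a large $i$ with $\lambda^i\equiv1\pmod d$, we get
\[
R_{y_t}=R_{a_0}+t\qquad\text{for all }t .
\]
Both $ab$ and $ba$ occur in $x$, so $R_{a_0}$ is invariant under adding $m+n$. If $aa$ or $bb$ occurs, then it is also invariant under adding $n$ or $m$, and hence under adding $1$. Otherwise $x=(ab)^\omega$. Then $A=B$, so $m+n$ divides $\lambda$ and is invertible modulo $d$. In each case $R_{a_0}=\Z/d\Z$, and the same follows for all $R_s$.
\end{proof}

\subsection{Upper bounds}

An \emph{overlap} is a pair $(U,U')$ of nonempty words of equal length, each a factor of $\iota(a)$ or $\iota(b)$, such that at least one of them begins with a letter of $E$ and at least one ends with $a_{n-1}$ or $b_{m-1}$. The \emph{pairs} of the overlap are the elements $(U_i,U_i')$ of $Q\times Q$.

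Each element of $Q\times Q$ is a pair of exactly one overlap, found by extending it in both directions as far as possible. An overlap has length less than $N$ and is determined by its first pair. Hence, up to exchanging $U$ and $U'$, there are $2(N-2)+3=2N-1$ overlaps.

If $(U,U')$ is an overlap, then $(g(U),g(U'))$ is a concatenation of overlaps. Indeed, $g(U)$ and $g(U')$ are factors of $y$, one of them begins with a letter of $E$, and one of them ends with $a_{n-1}$ or $b_{m-1}$. So it suffices to cut before every position at which one of them has a letter of $E$.

\begin{lemma}\label{lem:merge}
Suppose that a good column exists, and let $S\subseteq Q$ be nonempty. If $|S|\ge3$, then some column of depth at most $2N$ is not injective on $S$. If $|S|\le2$, then some column of depth at most $2N$ maps $S$ into $E$.
\end{lemma}

\begin{proof}
Let $X$ be the diagonal of $Q\times Q$ in the first case, and let $X=E\times E$ in the second. The \emph{cost} of a pair is the least depth of a column sending it into $X$, or $\infty$ if there is none. The cost of an overlap is the least cost of its pairs. It does not change when $U$ and $U'$ are exchanged.

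Let $(U,U')$ have finite cost $c\ge1$. The pairs of the overlaps that make up $(g(U),g(U'))$ are exactly the images of the pairs of $(U,U')$ under columns of depth $1$. So one of these overlaps has cost $c-1$. Thus each of $0,1,\dots,c$ is the cost of an overlap, and $c\le2N-2$.

Let $\pi$ be the column $(2,N-1)$. The composition of $\pi$ with a good column maps $S$ into the two-element set $E$. If $|S|\ge3$, we can therefore choose distinct $s,s'\in S$ such that $(\pi(s),\pi(s'))$ has finite cost. If $|S|\le2$, the same is true when we write $S=\{s,s'\}$.

The overlap containing $(\pi(s),\pi(s'))$ then has a pair of cost at most $2N-2$. Overlaps are shorter than $N$, and $\lambda^2\ge2N-1$. So the whole overlap appears in $(g^2(s),g^2(s'))$ around position $N-1$. Each of its pairs is thus the image of $(s,s')$ under a column of depth $2$. Hence $(s,s')$ has cost at most $2N$.
\end{proof}

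\begin{proof}[Proof of Theorem \ref{th:bound}]
Let $x$ be abelian periodic, so that a good column exists by Lemma~\ref{lem:good}. Start with $S=Q$, and repeatedly replace $S$ by its image under a column given by Lemma~\ref{lem:merge}. After at most $N-2$ steps we have $|S|\le2$, and one more step gives $S\subseteq E$. So there is a good column of depth at most $2N(N-1)$. By Lemma~\ref{lem:good}, $C(K)$ holds with $K\le2N(N-1)+1\le2N^2$.

Each step is a search in the graph on $Q\times Q$ whose edges are given by the $\lambda$ columns of depth $1$. The procedure succeeds if and only if a good column exists. Since $N$ and $\lambda$ are at most $|f(a)|+|f(b)|$, it runs in polynomial time.

Now let $x$ be purely abelian periodic, and let $\pi_0$ be the column $(1,0)$. By Lemma~\ref{lem:good}, some power of $\pi_0$ maps $Q$ into $E$. The orbit of a letter cannot repeat before it enters $E$, and $\pi_0(E)\subseteq E$. Hence $\pi_0^{N-2}(Q)\subseteq E$, and $C(N-1)$ holds with $u=u'=\varepsilon$. Sharpness is shown by the example below.
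\end{proof}

\subsection{Example: the linear bound is attained}

For $m\ge2$, let
\[
f(a)=aab,\qquad f(b)=a^{m+2}(ba)^{m-2}bb .
\]
Here $n=1$, $A=2$, $B=1$ and $\lambda=m+2$. For $1\le i\le m-1$, the $i$-th copy of $\iota(b)$ in $\iota(f(b))$ starts at position $i\lambda-(i-1)$. Hence $\pi_0(b_i)=b_{i-1}$. The column $(m-1,0)$ is therefore good, and $x$ is purely abelian periodic.

The condition $C(K)$ with $u=u'=\varepsilon$ implies the same condition for $K+1$. So it is enough to refute it for $K=m-1$. If it held, the block length would divide $\gcd(|f^{m-1}(a)|,|f^{m-1}(b)|)=3\lambda^{m-2}$. The prefix of $f^{m-1}(b)$ of length $3(m-1)\lambda^{m-2}$ would then have a vector proportional to $(2,1)$. However, the letter at position $(m-1)\lambda^{m-2}$ of $\iota(f^{m-2}(b))$ is $\pi_0^{m-2}(b_{m-1})=b_1$. So this prefix has the form $f(w)aaa$, and its vector is not proportional to $(2,1)$. Thus the least admissible $K$ is $m=m+n-1$.

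\section{Morphic Words: Undecidability}\label{sec:undec}

We reduce from the halting problem for \emph{queue machines}. Such a machine has a finite set of states and a queue holding a given initial word. In one step it removes the first letter of the queue. Then, depending on this letter and on its state, it appends a word and changes its state. It \emph{halts} if it enters a special state. Halting is undecidable, since the queue can hold a configuration of a Turing machine and update it in one pass; see \cite[Chapter~14]{Min} for the special case of tag systems.

The idea is to give the blocks $\tau(\sigma^j(c))$ lengths that involve two scales, $\Lambda^{j+1}$ and $\mu^j$, where $\Lambda$ is a power of $\mu$. In the base-$\mu$ expansion of a position, the small scale erases the letter that the machine reads, and the large scale writes the word that it appends. A position divisible by a high power of $\mu$ then has to encode a long run of the machine.

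\subsection{The construction}

Fix a queue machine. Let $S$ be its set of non-halting states, $s_0\in S$ its initial state, and $\delta$ its transition function. Identify the queue alphabet with $\{2,\dots,k-1\}$, where $k\ge3$. Add two \emph{blanks} $0$ and $1$, on reading which the machine keeps its state and appends the empty word. Put
\[
\Gamma=\{0,\dots,k-1\},\qquad \mu=k^2,\qquad \Lambda=\mu^L,
\]
where $L$ is large enough for the words defined below to fit.

Number the pairs $(s,\gamma)\in S\times\Gamma$ by $1,2,\dots$. If the $i$-th pair appends the word $w$, let $W(s,\gamma)=00\,1^iw\,0\cdots0$. If $w$ is the initial content of the queue, let $W_0=1\,w\,0\cdots0$. All these words have length $L$ and end with $0$. Let $V(s,\gamma)$ and $V_0$ be their values in base $\mu$, least significant digit first. These values are positive and less than $\Lambda/\mu$. The numbers $V(s,\gamma)$ are distinct multiples of $\mu^2$.

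The \emph{run} of the machine is defined by
\begin{equation}\label{eq:run}
\gamma_0\gamma_1\gamma_2\cdots=W_0\,W(s_0,\gamma_0)\,W(s_1,\gamma_1)\cdots,\qquad s_{j+1}=\delta(s_j,\gamma_j),
\end{equation}
for as long as $s_j\in S$. At each moment the queue consists of the non-blank letters that have been written and not yet read. So the machine halts if and only if $\delta(s_J,\gamma_J)\notin S$ for some $J$. A machine that empties its queue without halting reads blanks forever.

The alphabet of $\sigma$ consists of three letters $z,\oplus,\ominus$ and of the pairs $(s,e)$ with $s\in S$ and $e\in\{1,k\}$. Put $\beta(w)=|w|_\oplus-|w|_\ominus$. For a letter $c$ and $0\le d<\mu$, the \emph{gadget} $\langle c\rangle_d$ is the word $\ominus^d\,c\,\oplus^d$. We define a $\Lambda$-uniform morphism $\sigma$ as follows.
\begin{itemize}
\item $\sigma(\oplus)=\oplus^\mu z^{\Lambda-\mu}$ and $\sigma(\ominus)=\ominus^\mu z^{\Lambda-\mu}$.
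\item $\sigma((s',e))$ is obtained from $z^\Lambda$ by overwriting. For each $(s,\gamma)$ with $\delta(s,\gamma)=s'$, we write the gadget $\langle(s,e)\rangle_{e\gamma}$ with its centre at position $eV(s,\gamma)$.
\item $\sigma(z)=zz\,G\,z\cdots z$, with at least one final $z$. Here $G$ is the concatenation of the gadgets $\langle z\rangle_d$ for $0<d<\mu$, and of the gadgets $\langle(s,e)\rangle_d$ for all $(s,e)$ and all $d\in\{0,\dots,\mu-1\}\setminus e\Gamma$.
\end{itemize}
In the second item, the centres are at least $\mu^2$ apart and lie between $\mu^2$ and $\Lambda/k$, while $e\gamma<\mu$. So the gadgets are disjoint and avoid both ends of the word. In the third item, $G$ does not depend on $L$, so it fits when $L$ is large. Every image of a letter contains $z$, and $\sigma(z)$ contains every letter. Hence $\sigma$ is primitive. Let $y=\sigma^\omega(z)$.

Next we define $\tau$ by
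\[
\tau((s_0,e))=(ab)^{eV_0-1}\,bbaa\,(ab)^{\Lambda-eV_0-1},\qquad \tau(c)=(ab)^{\Lambda+\beta(c)}\ \text{ for all other letters }c .
\]
Put $x=\tau(y)$ and $\|w\|=|\tau(w)|/2$. We have $\|w\|=\Lambda|w|+\beta(w)$ and $\beta(\sigma(w))=\mu\beta(w)$. Hence
\begin{equation}\label{eq:scales}
\|\sigma^j(w)\|=|w|\,\Lambda^{j+1}+\beta(w)\,\mu^j .
\end{equation}
In particular, $\|\sigma^j(w)\|\equiv\beta(w)\mu^j\pmod{\mu^{j+1}}$. The middles of the inserted factors $bbaa$ are at the positions $2t$ of $x$ with $t$ in the set
\[
T=\{\,\|w\|+eV_0\ :\ e\in\{1,k\},\ w\,(s_0,e)\text{ is a prefix of }y\,\}.
\]

The link with the machine is given by the following numbers. Whenever $s_0,\dots,s_j$ are defined and belong to $S$, put
\[
t_j(e)=eV_0+\sum_{i<j}\bigl(eV(s_i,\gamma_i)\Lambda^{i+1}-e\gamma_i\mu^i\bigr).
\]
By \eqref{eq:run}, the positive terms add up to $e\sum_{i<L(j+1)}\gamma_i\mu^i$. Therefore
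\begin{equation}\label{eq:key}
t_j(e)=e\sum_{j\le i<L(j+1)}\gamma_i\mu^i\equiv e\gamma_j\mu^j\pmod{\mu^{j+1}} .
\end{equation}

\subsection{The case when the machine halts}

\begin{lemma}\label{lem:halt}
If $\delta(s_J,\gamma_J)\notin S$, then $T$ contains no multiple of $\mu^{J+1}$.
\end{lemma}

\begin{proof}
Suppose that $t\in T$ is such a multiple, and that it comes from an occurrence of $c_0=(s_0,e)$. Since $y=\sigma(y)$, this occurrence has successive ancestors $c_1,c_2,\dots$. Let $p_j$ be the prefix of $\sigma(c_{j+1})$ that precedes the relevant occurrence of $c_j$. Almost all $p_j$ are empty, and
\[
t=eV_0+\sum_{j\ge0}\|\sigma^j(p_j)\| .
\]
We show by induction on $j\le J$ that $c_j=(s_j,e)$ and $eV_0+\sum_{i<j}\|\sigma^i(p_i)\|=t_j(e)$. This is clear for $j=0$.

Assume it for some $j\le J$. The letter $c_j$ is the centre of a gadget $\langle c_j\rangle_d$, so $\beta(p_j)=-d$. By \eqref{eq:scales} and \eqref{eq:key},
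\[
0\equiv t\equiv(e\gamma_j-d)\mu^j\pmod{\mu^{j+1}} .
\]
Both $d$ and $e\gamma_j$ lie in $[0,\mu)$, so $d=e\gamma_j$. The gadget $\langle(s_j,e)\rangle_{e\gamma_j}$ is not one of those in $\sigma(z)$. It must therefore be the gadget written for the pair $(s_j,\gamma_j)$. This means that $\delta(s_j,\gamma_j)\in S$, that $c_{j+1}=(s_{j+1},e)$, and that $|p_j|=eV(s_j,\gamma_j)$. For $j<J$ this completes the induction step. For $j=J$ it is a contradiction.
\end{proof}

\subsection{The case when the machine does not halt}

We first show that the blocks $\sigma^i(z)$ can be placed freely, subject only to divisibility by $\mu^i$. This holds for every machine.

\begin{lemma}\label{lem:free}
Let $i\ge0$ and $q\ge1$, and let $r$ be an integer divisible by $\mu^i$. Then $y$ has a prefix $wz$ such that $\|\sigma^i(w)\|\equiv r\pmod q$.
\end{lemma}

\begin{proof}
Let $p_i,\dots,p_{I-1}$ be words such that each $p_jz$ is a prefix of $\sigma(z)$, and put $w=\sigma^{I-1-i}(p_{I-1})\cdots\sigma(p_{i+1})p_i$. Then $wz$ is a prefix of $y$, and
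\[
\|\sigma^i(w)\|=\sum_{i\le j<I}\|\sigma^j(p_j)\| .
\]
Write $q=q_1q_2$, where $q_1$ divides $\mu^{I_1}$ for some $I_1\ge i$, and $\gcd(q_2,\mu)=1$.

Thanks to the gadgets $\langle z\rangle_d$ and to the choice $p_j=\varepsilon$, the number $\beta(p_j)$ can take any residue modulo $\mu$. By \eqref{eq:scales}, we can therefore choose $p_i,\dots,p_{I_1-1}$ one after another so that the sum is congruent to $r$ modulo $\mu^{I_1}$.

For $j\ge I_1$ we use $p_j=\varepsilon$ or $p_j=z$, which adds $0$ or $\Lambda^{j+1}$. This does not change the sum modulo $q_1$. There are infinitely many $j$ with $\Lambda^{j+1}\equiv1\pmod{q_2}$, so we can also make the sum congruent to $r$ modulo $q_2$.
\end{proof}

\begin{lemma}\label{lem:run}
If the machine does not halt, then $T$ meets every residue class.
\end{lemma}

\begin{proof}
Consider the class of $r$ modulo $q$, where we may assume $r\ge1$. Choose $j\ge0$ and $0<\eta<\mu$ with $r\equiv\eta\mu^j\pmod{\mu^{j+1}}$. Let $e=k$ if $k\nmid\eta$, and $e=1$ otherwise. Let $d\in[0,\mu)$ be the residue of $e\gamma_j-\eta$ modulo $\mu$.

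We claim that $d\notin e\Gamma$. If $e=k$, then $d$ is not divisible by $k$. If $e=1$, then $d\equiv\gamma_j\pmod k$ and $d\neq\gamma_j$, so $d\ge k$.

Hence $\sigma(z)$ has a prefix $p_j\,(s_j,e)$ with $\beta(p_j)=-d$. For $i<j$, the word $\sigma((s_{i+1},e))$ has a prefix $p_i\,(s_i,e)$ with $|p_i|=eV(s_i,\gamma_i)$ and $\beta(p_i)=-e\gamma_i$. Put $w'=\sigma^j(p_j)\cdots\sigma(p_1)p_0$. Then $w'(s_0,e)$ is a prefix of $\sigma^{j+1}(z)$. By \eqref{eq:scales} and \eqref{eq:key},
\[
\|w'\|+eV_0=t_j(e)+\|\sigma^j(p_j)\|\equiv(e\gamma_j-d)\mu^j\equiv r\pmod{\mu^{j+1}} .
\]
By Lemma~\ref{lem:free}, $y$ has a prefix $wz$ with $\|\sigma^{j+1}(w)\|\equiv r-\|w'\|-eV_0\pmod q$. Then $\sigma^{j+1}(w)\,w'\,(s_0,e)$ is a prefix of $y$, and it gives an element of $T$ congruent to $r$ modulo $q$.
\end{proof}

\subsection{Proof of Theorem \ref{th:undec}}

\begin{proof}[Proof of Theorem \ref{th:undec}]
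The morphisms $\sigma$ and $\tau$ are computed from the machine. Let $H(t)=|x[0,t)|_a-|x[0,t)|_b$. This sequence is bounded, so $x$ has bounded discrepancy with $\rho=(1/2,1/2)$ and $D_x=(H/2,-H/2)$. From the definition of $\tau$ we get
\[
H(2t)=-2\ \text{ and }\ H(2t+1)=-1\quad\text{for }t\in T,\qquad H(2t)=0\quad\text{for }t\notin T .
\]
Let $Z=\{\|w\|:wz\text{ is a prefix of }y\}$. For $t\in Z$ we have $H(2t)=0$ and $H(2t+1)=1$. By Lemma~\ref{lem:free} with $i=0$, the set $Z$ meets every residue class.

If the machine halts, then $H$ vanishes on $2\mu^{J+1}\N$ by Lemma~\ref{lem:halt}. So $x$ is purely abelian periodic.

If the machine does not halt, consider any progression $r+p\N$. It contains the numbers $2t+(r\bmod2)$ for all $t\in\lfloor r/2\rfloor+p\N$. The latter progression meets $Z$, and it meets $T$ by Lemma~\ref{lem:run}. So $H$ is not constant on $r+p\N$. By Lemma~\ref{lem:basic}, $x$ is not abelian periodic.

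An algorithm for either property would thus decide the halting problem.
\end{proof}

\begin{corollary}\label{cor:DG}
It is undecidable whether a uniformly recurrent binary morphic word is constant on some progression.
\end{corollary}

\begin{proof}
The characteristic word of $T$ is the image of $y$ under the morphism sending $(s_0,e)$ to $0^{eV_0}\,1\,0^{\Lambda-eV_0-1}$ and every other letter $c$ to $0^{\Lambda+\beta(c)}$. If the machine halts, this word is zero on $\mu^{J+1}\N$. Otherwise both $T$ and the disjoint set $Z$ meet every progression, so the word takes both values on every progression.
\end{proof}

\section{Conclusion}

Abelian periodicity, with or without a preperiod, is decidable for purely morphic words and for automatic words over any finite alphabet (Theorem~\ref{th:main} and Corollary~\ref{cor:auto}). It is undecidable for morphic words, even when they are binary and uniformly recurrent (Theorem~\ref{th:undec}). Two quantitative questions remain. First, we do not know whether the quadratic bound in Theorem~\ref{th:bound} can be replaced by a linear one, as it can in the pure case. Second, we have not determined the computational complexity of the problem for purely morphic words when the alphabet is part of the input.

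\end{document}
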